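\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\n}{\mathrm{n}}

\title[Interval crossings and local times]{Interval crossings and local times \\ of c{\`a}dl{\`a}g semimartingales: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  A short proof is given of the theorem of {\L}ochowski, Ob{\l}{\'o}j, Pr{\"o}mel and Siorpaes which identifies the local time of an arbitrary c{\`a}dl{\`a}g semimartingale with the almost sure limit of its normalized numbers of interval crossings. Tanaka's formula is subtracted from a telescoping sum, and all the jump terms are controlled by a single comparison of areas of triangles. The convergence is obtained in the $L^1$-norm with respect to the level, uniformly on bounded time intervals.
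\end{abstract}

\maketitle

\section{Introduction}

The local time of a semimartingale is defined through a stochastic integral, and so it appears to depend on a filtration and a probability measure. It has been known since L{\'e}vy that, for Brownian motion, it can nevertheless be read off a single trajectory by counting the crossings of a short interval. El~Karoui \cite{ElKaroui1,ElKaroui2} studied such crossings for semimartingales by means of Tanaka's formula; a textbook account of the continuous case is \cite[Chapter~VI, Theorem~1.10]{RY}. Building on her work, Lemieux~\cite{Lemieux} proved almost sure convergence at all but countably many levels, provided the jumps are absolutely summable. For general c{\`a}dl{\`a}g semimartingales, {\L}ochowski~\cite{Loch} obtained the almost sure limit of the normalized number of crossings integrated over all levels.

In \cite{LOPS}, {\L}ochowski, Ob{\l}{\'o}j, Pr{\"o}mel and Siorpaes recovered the local time $\cL$ itself, with no assumption on the jumps. Let $\n^{z,c}_t$ be the number of crossings of $(z-c/2,z+c/2)$ up to time $t$. Their main theorem, \cite[Theorem~3.4]{LOPS}, states that outside one null set, for every $t$ and every sequence $c_n\to 0$ of positive numbers,
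\begin{equation*}
  c_n\,\n^{\cdot,c_n}_t\to \cL_t \quad\text{weakly in } L^1(\R),
\end{equation*}
and that the jump term of Tanaka's formula is stable when the path is regularized by the Skorokhod map. Their argument truncates the semimartingale at $z\pm c/2$, compares the discrete and the true quadratic variation of the truncated process, and expands the resulting stochastic integral by the Tanaka--Meyer formula. This takes five lemmas, the support property of local times, two different estimates for sums over jumps and the removal of a moving average. The assertion on the Skorokhod map is proved separately. We know of no other proof.

Our proof works with increments rather than their squares. The \emph{overshoot} of a crossing is the distance by which the path lands beyond the end of the interval. Summing increments between successive crossings gives an identity which has the shape of Tanaka's formula, with $c$ times the number of crossings in place of the local time and the overshoots in place of the jump term. The point is then to compare the two contributions of one jump, of size $\delta$, as functions of the level~$z$. Both have integral at most $\delta^2/2$, and both lie above one and the same triangle of area $((\delta-c)^+)^2/2$. They are therefore close in $L^1(\R)$, and the errors can be summed because the jumps are square summable. The same triangle settles the assertion on the Skorokhod map. What remains is one stochastic integral, to which Doob's inequality applies.

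Several ingredients are borrowed. The sum between crossing times is the one behind Doob's upcrossing inequality, and combining it with Tanaka's formula is El~Karoui's method. Subtracting Tanaka's formula from a discrete analogue is also how partitions of time are handled in \cite{DOS} and \cite[Proposition~3.3]{LOPS}. From \cite{LOPS} we keep the integration over levels, which gains a factor $c$ in the martingale estimate, and the passage by monotonicity from the widths $k^{-2}$ to all widths; see also \cite{Loch}. The comparison of areas is a quantitative form of Scheff{\'e}'s lemma. Our contribution is its application to the overshoots, which makes the classical method work for arbitrary jumps.

\medskip

\noindent{\bf Outline:} Section~\ref{sec:paths} contains the definitions and two deterministic lemmas. The theorem is proved in Subsection~\ref{sec:main}. Subsection~\ref{sec:compl}, which is not needed for that proof, treats the other two limit theorems of \cite{LOPS}.

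\section{Interval crossings of c{\`a}dl{\`a}g paths}\label{sec:paths}

Throughout, $T>0$ is fixed, $\int_0^t$ means $\int_{(0,t]}$, and $\sign:=\1_{(0,\infty)}-\1_{(-\infty,0]}$. In this section $x\colon[0,\infty)\to\R$ is a c{\`a}dl{\`a}g function, with jumps $\Delta x_s:=x_s-x_{s-}$.

\subsection{The interval crossing local time}

Let $z\in\R$ and $c>0$. The number of upcrossings of $(z-c/2,z+c/2)$ up to time $t$ is the largest $k$ for which there are times $0\le t_1<s_1<\dots<t_k<s_k\le t$ with $x_{t_i}\le z-c/2$ and $x_{s_i}\ge z+c/2$ for all $i$. Downcrossings are counted symmetrically, and $\n^{z,c}_t$ denotes the sum of the two numbers. It is non-increasing in $c$, and for $t\le T$ it vanishes unless $z$ belongs to
\begin{equation*}
  I:=\Big[\inf_{s\le T}x_s,\ \sup_{s\le T}x_s\Big].
\end{equation*}
We write $|I|$ for the length of $I$. The jump term of Tanaka's formula is
\begin{equation*}
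  J_t(x,z):=\sum_{0<s\le t} j(x_{s-},x_s,z),\quad\text{where}\quad j(a,b,z):=|b-z|\,\1_{[a\wedge b,\,a\vee b)}(z).
\end{equation*}
The region under the graph of $j(a,b,\cdot)$ is a triangle, and
\begin{equation}\label{eq:area}
  \int_\R j(a,b,z)\dd z=\frac{(b-a)^2}{2}.
\end{equation}

We denote by $x^c$ the regularization of $x$ given by the Skorokhod problem on $[-c/2,c/2]$. It is the unique function on $[0,T]$ which satisfies $x^c_0=x_0$ and $|x-x^c|\le c/2$, and which is the difference of two non-decreasing c{\`a}dl{\`a}g functions whose Stieltjes measures are carried by $\{x-x^c=c/2\}$ and $\{x-x^c=-c/2\}$, respectively; see \cite[Proposition~2.7]{LG}. The following is \cite[Definition~2.24]{LOPS} for $p=1$.

\begin{definition}\label{def:LT}
  Let $(c_n)_n$ be positive numbers tending to $0$. We write $x\in\mathbb{L}^S_1((c_n)_n)$ if, for each $t\in(0,T]$,
  \begin{enumerate}
    \item[(i)] $z\mapsto c_n\,\n^{z,c_n}_t$ has a weak limit $L_t$ in $L^1(\R)$, and
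    \item[(ii)] $J_t(x^{c_n},\cdot)\to J_t(x,\cdot)$ weakly in $L^1(\R)$.
  \end{enumerate}
  In this case $L$ is called the $L^1$-\emph{interval crossing local time} of $x$ along $(c_n)_n$.
\end{definition}

\subsection{A Tanaka formula for crossings}

Fix $z\in\R$ and $c>0$. We introduce a delayed version of $\sign(x-z)$, which switches only when $x$ passes the far end of the interval. Set $\varepsilon_i:=(-1)^i\sign(x_0-z)$, $\tau_0:=0$ and
\begin{equation*}
  \tau_{i+1}:=\inf\{s>\tau_i:\ \varepsilon_i(x_s-z)<-c/2\},\qquad \inf\emptyset:=\infty.
\end{equation*}
By right-continuity,
\begin{equation}\label{eq:switch}
  \varepsilon_i(x_{\tau_i}-z)\ge c/2\quad\text{whenever } i\ge1 \text{ and } \tau_i<\infty.
\end{equation}
Thus consecutive values $x_{\tau_i}$ differ by at least $c/2$. It follows that the finite $\tau_i$ are strictly increasing and, as $x$ has left limits, that $\tau_i\to\infty$. We define the delayed sign, its number of switches and the overshoot by
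\begin{equation*}
  \sigma^{z,c}_s:=\sum_{i\ge0}\varepsilon_i\1_{[\tau_i,\tau_{i+1})}(s),\qquad
  m^{z,c}_t:=\sum_{i\ge1}\1_{\{\tau_i\le t\}},\qquad
  o^{z,c}_s:=\Big(|x_s-z|-\frac c2\Big)\sum_{i\ge1}\1_{\{\tau_i=s\}}.
\end{equation*}

\begin{lemma}\label{lem:sign}
  The following hold for all $t\ge0$.
  \begin{enumerate}
    \item[(a)] If $|x_t-z|>c/2$, then $\sigma^{z,c}_t=\sign(x_t-z)$. For $t>0$, the same is true with $t-$ in place of $t$.
    \item[(b)] $\n^{z,c'}_t\le m^{z,c}_t\le \n^{z,c}_t+1$ for every $c'>c$.
    \item[(c)] With $\int_0^t\sigma^{z,c}_{s-}\dd x_s:=\sum_{i\ge0}\varepsilon_i(x_{\tau_{i+1}\wedge t}-x_{\tau_i\wedge t})$, we have
    \begin{equation}\label{eq:discrete}
      \sigma^{z,c}_t(x_t-z)-|x_0-z|-\int_0^t\sigma^{z,c}_{s-}\dd x_s=c\,m^{z,c}_t+2\sum_{0<s\le t}o^{z,c}_s.
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The definition of $\tau_{i+1}$ gives $\sigma^{z,c}_t(x_t-z)\ge-c/2$ for all $t$, and this inequality passes to left limits.

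  (b) By (a), each upcrossing of the wider interval contains a switch to $+1$, and each downcrossing contains a switch to $-1$. Conversely, by \eqref{eq:switch}, the pairs $(\tau_i,\tau_{i+1})$ with $1\le i<m^{z,c}_t$ are crossings of $(z-c/2,z+c/2)$ in alternating directions.

  (c) Write the increments of $x$ as increments of $x-z$. As $\varepsilon_i=-\varepsilon_{i-1}$, summation by parts turns the left-hand side of \eqref{eq:discrete} into $2\sum_{1\le i\le m^{z,c}_t}\varepsilon_i(x_{\tau_i}-z)$. By \eqref{eq:switch}, the $i$-th summand equals $c/2+o^{z,c}_{\tau_i}$.
\end{proof}

\subsection{The contribution of a jump}

The next lemma is our only estimate on jumps. It serves for both conditions in Definition~\ref{def:LT}.

\begin{lemma}\label{lem:jump}
  Let $c>0$ and $s\in(0,T]$. Any two of the functions
  \begin{equation*}
    g_1(z):=j(x_{s-},x_s,z),\qquad g_2(z):=o^{z,c}_s,\qquad g_3(z):=j(x^c_{s-},x^c_s,z)
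  \end{equation*}
  are at distance at most $(\Delta x_s)^2\wedge 2c|\Delta x_s|$ in $L^1(\R)$.
\end{lemma}

\begin{proof}
  We treat the case $a:=x_{s-}\le b:=x_s$, the other being its mirror image. Put $\delta:=b-a$ and
  \begin{equation*}
    \ell(z):=(b-c/2-z)\,\1_{\{a+c/2<z<b-c/2\}}.
  \end{equation*}
  It suffices to show that
  \begin{equation}\label{eq:triangle}
    g_i\ge\ell\quad\text{and}\quad\int_\R g_i\dd z\le\frac{\delta^2}{2},\qquad i=1,2,3,
  \end{equation}
  for then
  \begin{equation*}
    \int_\R|g_i-g_k|\dd z\le\int_\R(g_i-\ell)\dd z+\int_\R(g_k-\ell)\dd z\le\delta^2-\big((\delta-c)^+\big)^2\le\delta^2\wedge2c\delta.
  \end{equation*}
  All three functions are non-negative, and for $g_1$ the claim \eqref{eq:triangle} is clear from \eqref{eq:area}.

  Consider $g_2$. If $\ell(z)>0$, then $\sigma^{z,c}$ switches at time $s$ by Lemma~\ref{lem:sign}(a), so $g_2(z)=\ell(z)$. For general $z$ we use Lemma~\ref{lem:sign}(a) and \eqref{eq:switch}. A switch to $-1$ at time $s$ requires $b\le z-c/2\le a$, so its overshoot is zero. A switch to $+1$ requires $a\le z+c/2\le b$, and its overshoot is $b-(z+c/2)$. Hence $g_2(z)\le g_1(z+c/2)$, which bounds the integral.

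  Consider $g_3$. Since $x^c_{s-}\le a+c/2$ and $x^c_s\ge b-c/2$, we have $g_3\ge\ell$. If $\Delta x^c_s>0$, then $x-x^c$ takes its largest possible value $c/2$ at time $s$, so $\Delta x_s-\Delta x^c_s\ge0$. Likewise, $\Delta x^c_s<0$ implies $\Delta x_s-\Delta x^c_s\le0$. Thus $|\Delta x^c_s|\le\delta$, and \eqref{eq:area} bounds the integral.
\end{proof}

Summing over the jumps, we note that if $\sum_{0<s\le T}(\Delta x_s)^2<\infty$, then by dominated convergence
\begin{equation}\label{eq:D}
  D(c):=\sum_{0<s\le T}\big((\Delta x_s)^2\wedge2c|\Delta x_s|\big)\to0\quad\text{as } c\downarrow0.
\end{equation}

\section{Local times of c{\`a}dl{\`a}g semimartingales}

Let $X$ be a c{\`a}dl{\`a}g semimartingale on a filtered probability space $(\Omega,\mathcal{F},(\mathcal{F}_t)_{t\ge0},\P)$ satisfying the usual conditions. From now on, the notation of Section~\ref{sec:paths} refers to the path $x=X(\omega)$. We rely on the following textbook facts, all of which can be found in \cite[Chapters~II--IV]{Protter}.

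First, $\sum_{0<s\le T}(\Delta X_s)^2\le[X]_T<\infty$ a.s. The local time $\cL^z_t$ of $X$ is jointly measurable, is continuous and non-decreasing in $t$, and is defined for each $z$ by Tanaka's formula
\begin{equation}\label{eq:tanaka}
  |X_t-z|-|X_0-z|-\int_0^t\sign(X_{s-}-z)\dd X_s=\cL^z_t+2J_t(X,z),\quad t\ge0.
\end{equation}
By the occupation formula, almost surely,
\begin{equation}\label{eq:L1}
  \int_\R\cL^z_T\dd z\le[X]_T\quad\text{and}\quad\cL^z_T=0\text{ for a.e. } z\notin I.
\end{equation}

Second, $X=X_0+M+V$, where $V$ is adapted with finite variation $|V|_t$ on each $[0,t]$, and $M$ is a local martingale with bounded jumps, so that $[M]$ is locally bounded. For a bounded predictable $H$ and a stopping time $\rho$, Doob's inequality reads
\begin{equation}\label{eq:doob}
  \E\sup_{t\le\rho}\Big|\int_0^tH_s\dd M_s\Big|^2\le4\,\E\int_0^\rho H_s^2\dd[M]_s.
\end{equation}

Third, let $\mathcal{P}$ be the predictable $\sigma$-algebra. The stochastic integrals of a bounded $\mathcal{B}(\R)\otimes\mathcal{P}$-measurable family $(H^z)_{z\in\R}$ have a jointly measurable c{\`a}dl{\`a}g version, which is the one we use.

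\subsection{Local times as limits of interval crossings}\label{sec:main}

The last sentence of the following theorem is \cite[Theorem~3.4]{LOPS}.

\begin{theorem}\label{thm:main}
  Let $X$ be a c{\`a}dl{\`a}g semimartingale and $T>0$. Outside a $\P$-null set $E$ we have,\footnote{All measures are completed. The set of $(z,\omega)$ with at least $k$ upcrossings, or downcrossings, is the projection of a measurable set along the time variables, so $\n^{z,c}_t$ is measurable, both jointly and for fixed $\omega$. The suprema over $t$ can be restricted to $T$ and the rationals.} as $c\downarrow0$,
  \begin{equation}\label{eq:main}
    \int_\R\sup_{t\le T}\big|c\,\n^{z,c}_t-\cL^z_t\big|\dd z\to0
    \quad\text{and}\quad
    \int_\R\sup_{t\le T}\big|J_t(X^c,z)-J_t(X,z)\big|\dd z\to0,
  \end{equation}
  where $X^c$ is the Skorokhod regularization of $X$. In particular, for every $\omega\notin E$ and every sequence $(c_n)_n$ of positive numbers tending to $0$, the path $X(\omega)$ lies in $\mathbb{L}^S_1((c_n)_n)$, and its $L^1$-interval crossing local time equals $\cL_t(\omega)$ in $L^1(\R)$ for all $t\in[0,T]$.
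\end{theorem}

For a function $F=F^z_t$ of level and time, set $\|F\|:=\int_I\sup_{t\le T}|F^z_t|\dd z$. We deduce the theorem from the following statement about a summable sequence of widths.

\begin{proposition}\label{prop:main}
  If $d_k>0$ and $\sum_kd_k<\infty$, then $\|d_k\,m^{\cdot,d_k}-\cL\|\to0$ a.s.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $d_k:=k^{-2}$. Let $E$ be a null set outside which the conclusion of Proposition~\ref{prop:main}, \eqref{eq:L1} and $\sum_{0<s\le T}(\Delta X_s)^2\le[X]_T<\infty$ all hold, and fix $\omega\notin E$. For $d_{k+1}<c\le d_k$, Lemma~\ref{lem:sign}(b) and the monotonicity of $\n^{z,c}_t$ in $c$ give
  \begin{equation}\label{eq:squeeze}
    d_{k+1}\big(m^{z,d_k}_t-1\big)\le c\,\n^{z,c}_t\le d_k\,m^{z,d_{k+1}}_t.
  \end{equation}
  Since $d_k/d_{k+1}\to1$ and both $\|\cL\|$ and $|I|$ are finite, the two outer terms converge to $\cL$ with respect to $\|\cdot\|$. Hence so does the middle one. Levels outside $I$ do not contribute, so this is the first limit in \eqref{eq:main}. By Lemma~\ref{lem:jump}, the second integral in \eqref{eq:main} is at most $D(c)$, which tends to $0$ by \eqref{eq:D}.
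\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  By right-continuity, $\{\tau_{i+1}<t\}$ is the union of the sets $\{\tau_i<q,\ \varepsilon_i(X_q-z)<-c/2\}$ over rational $q\in(0,t)$. By induction it belongs to $\mathcal{B}(\R)\otimes\mathcal{F}_t$, as a set of pairs $(z,\omega)$. So the $\tau_i$ are stopping times, the integral in \eqref{eq:discrete} is a stochastic integral, and
  \begin{equation*}
    H^{z,c}_s:=\sign(X_{s-}-z)-\sigma^{z,c}_{s-}
  \end{equation*}
  is $\mathcal{B}(\R)\otimes\mathcal{P}$-measurable. By Lemma~\ref{lem:sign}(a),
  \begin{equation}\label{eq:H}
    |H^{z,c}_s|\le2\cdot\1_{\{|X_{s-}-z|\le c/2\}}.
  \end{equation}

  Subtracting \eqref{eq:tanaka} from \eqref{eq:discrete}, we obtain
  \begin{equation*}
    c\,m^{z,c}_t-\cL^z_t=\big(\sigma^{z,c}_t(X_t-z)-|X_t-z|\big)+2\sum_{0<s\le t}\big(j(X_{s-},X_s,z)-o^{z,c}_s\big)+\int_0^tH^{z,c}_s\dd X_s.
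  \end{equation*}
  For fixed $c$, Fubini's theorem shows that almost surely this holds for a.e.\ $z$ and all $t$. The first term on the right lies in $[-c,0]$, by Lemma~\ref{lem:sign}(a). We apply Lemma~\ref{lem:jump} to the second term, and \eqref{eq:H} to the $\mathrm{d}V$-part of the third. This gives, almost surely,
  \begin{equation}\label{eq:bound}
    \|c\,m^{\cdot,c}-\cL\|\le c|I|+2D(c)+2c|V|_T+\int_IS^{z,c}\dd z,
    \quad\text{where } S^{z,c}:=\sup_{t\le T}\Big|\int_0^tH^{z,c}_s\dd M_s\Big|.
  \end{equation}
  The first three terms tend to $0$ with $c$. For the last one, let $\rho$ be a stopping time with $\E[M]_\rho<\infty$. By \eqref{eq:doob}, Fubini's theorem and \eqref{eq:H},
  \begin{equation*}
    \E\Big(\1_{\{\rho\ge T\}}\int_\R(S^{z,c})^2\dd z\Big)\le4\,\E\int_0^\rho\int_\R(H^{z,c}_s)^2\dd z\dd[M]_s\le16\,c\,\E[M]_\rho.
  \end{equation*}
  The right-hand side is summable along $c=d_k$, so $\int_\R(S^{z,d_k})^2\dd z\to0$ a.s.\ on $\{\rho\ge T\}$. Letting $\rho$ run through a localizing sequence, we get this convergence a.s. As $I$ is bounded, the Cauchy--Schwarz inequality yields $\int_IS^{z,d_k}\dd z\to0$ a.s.
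\end{proof}

\subsection{Moments and partitions of time}\label{sec:compl}

In \cite{LOPS} the main theorem is derived from \cite[Theorem~3.5]{LOPS}, which also asserts convergence of moments for bounded semimartingales of class $\mathcal{S}^{2p}$. The estimate \eqref{eq:bound} gives that result too, and boundedness is not needed. Here we use the Burkholder--Davis--Gundy (BDG) inequality: $\E\sup_t|Y_t|^r\le C_r\E[Y]_\infty^{r/2}$ for $r\ge1$ and local martingales $Y$ with $Y_0=0$.

\begin{corollary}
  As $c\downarrow0$,
  \begin{equation*}
    \int_\R\Big|c\,\n^{z,c}_T-\frac1c\int_{z-c/2}^{z+c/2}\cL^u_T\dd u\Big|\dd z\to0\quad\text{a.s.}
  \end{equation*}
  The convergence also holds in $L^p(\P)$, $p\in[1,\infty)$, if $X=X_0+M+V$ for some local martingale $M$ and some finite variation process $V$ with $[M]_T^{1/2},|V|_T\in L^{2p}(\P)$.
\end{corollary}

\begin{proof}
  The moving averages of $\cL_T$ converge to $\cL_T$ in $L^1(\R)$, with an error of at most $2[X]_T$. So the first claim follows from Theorem~\ref{thm:main}.

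  Under the moment assumption, $[X]_T\in L^p(\P)$ and, by BDG, $|I|\in L^{2p}(\P)$. By dominated convergence and \eqref{eq:squeeze}, it suffices to show that the right-hand side of \eqref{eq:bound}, which is valid for any decomposition of $X$, tends to $0$ in $L^p(\P)$. This is clear for the first three terms, since $D(c)\le[X]_T$. For the last term, BDG and \eqref{eq:H} give
  \begin{equation*}
    \E\int_\R(S^{z,c})^{2p}\dd z\le C_{2p}\,\E\Big((4[M]_T)^{p-1}\int_0^T\!\!\int_\R(H^{z,c}_s)^2\dd z\dd[M]_s\Big)\le4^pC_{2p}\,c\,\E[M]_T^p.
  \end{equation*}
  By H{\"o}lder's inequality, $\int_IS^{z,c}\dd z\le(1+|I|)\big(\int_\R(S^{z,c})^{2p}\dd z\big)^{1/(2p)}$. The first factor lies in $L^{2p}(\P)$ and the second tends to $0$ in $L^{2p}(\P)$, so the product tends to $0$ in $L^p(\P)$.
\end{proof}

The remaining limit theorem, \cite[Theorem~3.1]{LOPS}, concerns optional partitions $\pi=(t_i)_i$, that is, increasing sequences of stopping times with $t_0=0$ and $t_i\to\infty$. It asserts that, along a subsequence of any sequence of such partitions with vanishing mesh,
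\begin{equation*}
  K^\pi_t(z):=\sum_ij(X_{t_i\wedge t},X_{t_{i+1}\wedge t},z)\quad\text{converges to}\quad\cK_t(z):=\tfrac12\cL^z_t+J_t(X,z)
\end{equation*}
in $L^p(\mu)$, where $\mu=|f''|$ and $f$ is any difference of convex functions. Some restriction on the atoms of $\mu$ is necessary. Indeed, let $X_t=1-t$ for $t<1$ and $X_t=1$ for $t\ge1$. Then $K^\pi_1(0)=0$ for every $\pi$, because $X>0$, whereas $\cK_1(0)=1$. So the assertion fails for $f=|\cdot|$. For completeness we record a version which covers all atomless $\mu$, and in particular Lebesgue measure, the case applied in \cite{LOPS}. Apart from the exceptional set, the argument is the one given there.

\begin{proposition}
  There is a countable set $C\subset\R$, depending only on $X$, with the following property. Let $\mu$ be a positive Radon measure with $\mu(C)=0$, and let $\pi^n=(t^n_i)_i$ be optional partitions whose mesh tends to $0$ on compacts a.s. Then along a subsequence, almost surely, $\sup_{s\le t}|K^{\pi^n}_s-\cK_s|\to0$ in $L^p(\mu)$ for all $p\in[1,\infty)$ and $t\ge0$.
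\end{proposition}

\begin{proof}
  Take $M$ with bounded jumps, put $A:=[M]+|V|$, and let $C$ be the set of atoms of the finite measure
  \begin{equation*}
    B\mapsto\sum_{N\ge1}2^{-N}\,\E\Big(\frac1{1+A_N}\int_0^N\1_B(X_{s-})\dd A_s\Big).
  \end{equation*}
  Summing the identity $|b-z|-|a-z|-\sign(a-z)(b-a)=2j(a,b,z)$ along $\pi^n$ and subtracting \eqref{eq:tanaka}, we get $2(K^{\pi^n}_t(z)-\cK_t(z))=\int_0^tG^{n,z}_s\dd X_s$, where
  \begin{equation*}
    G^{n,z}_s:=\sign(X_{s-}-z)-\sign(X_{t^n_i}-z)\quad\text{for } s\in(t^n_i,t^n_{i+1}].
  \end{equation*}
  We have $|G^{n,z}|\le2$, and $G^{n,z}_s\to0$ whenever $X_{s-}\ne z$. For $z\notin C$ this convergence therefore holds $\mathrm{d}A$-a.e., almost surely.

  Fix an integer $N\ge1$. Apply dominated convergence pathwise to the integral against $V$. For the integral against $M$, stop so that $[M]$ is bounded, and apply BDG and dominated convergence. It follows that
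  \begin{equation*}
    \int_{[-N,N]}\sup_{s\le N}|K^{\pi^n}_s(z)-\cK_s(z)|^N\,\mu(\mathrm{d}z)\to0\quad\text{in probability.}
  \end{equation*}
  Along a diagonal subsequence this holds a.s.\ for all $N$. This proves the claim, because for $s\le t$ both $K^{\pi^n}_s(z)$ and $\cK_s(z)$ vanish when $|z|>\sup_{r\le t}|X_r|$.
\end{proof}

\begin{thebibliography}{{\L}OPS21}

\bibitem[DOS18]{DOS}
M.~Davis, J.~Ob{\l}{\'o}j, and P.~Siorpaes, \emph{Pathwise stochastic calculus with local times}, Ann. Inst. Henri Poincar{\'e} Probab. Stat. \textbf{54} (2018), no.~1, 1--21.

\bibitem[EK78a]{ElKaroui1}
N.~El~Karoui, \emph{Sur les mont{\'e}es des semi-martingales}, Ast{\'e}risque \textbf{52--53} (1978), 63--72.

\bibitem[EK78b]{ElKaroui2}
N.~El~Karoui, \emph{Sur les mont{\'e}es des semi-martingales. Le cas non continu}, Ast{\'e}risque \textbf{52--53} (1978), 73--87.

\bibitem[Lem83]{Lemieux}
M.~Lemieux, \emph{On the quadratic variation of semi-martingales}, Thesis, University of British Columbia, 1983.

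\bibitem[{\L}G14]{LG}
R.~M. {\L}ochowski and R.~Ghomrasni, \emph{Integral and local limit theorems for level crossings of diffusions and the Skorohod problem}, Electron. J. Probab. \textbf{19} (2014).

\bibitem[{\L}oc17]{Loch}
R.~M. {\L}ochowski, \emph{Quadratic variation of a c{\`a}dl{\`a}g semimartingale as a.s.\ limit of the normalized truncated variations}, arXiv:1708.00732.

\bibitem[{\L}OPS21]{LOPS}
R.~M. {\L}ochowski, J.~Ob{\l}{\'o}j, D.~J. Pr{\"o}mel, and P.~Siorpaes, \emph{Local times and Tanaka--Meyer formulae for c{\`a}dl{\`a}g paths}, Electron. J. Probab. \textbf{26} (2021), 1--29. Statements are cited from arXiv:2002.03227.

\bibitem[Pro04]{Protter}
P.~E. Protter, \emph{Stochastic integration and differential equations}, 2nd ed., Springer, 2004.

\bibitem[RY99]{RY}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\end{thebibliography}

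\end{document}
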